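\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\VO}{\mathcal{VO}}
\newcommand{\Fol}{\textnormal{F\o l}}
\newcommand{\sq}{\sqsubset}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}


\begin{document}

\title{On spaces of group orderings with moderate components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rivas proved that the space of Conradian orderings of a group is finite or has
no isolated points. A left-ordering is Conradian when the group induced on each
of its convex jumps is Abelian. We show that the dichotomy persists when the
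Abelian groups are replaced by any larger class, closed under subgroups and
quotients, of groups whose F\o lner functions are bounded by iterated
exponentials. We also show that a group with infinitely many left-orderings, one
of them isolated, has a three-generated subgroup whose F\o lner function outgrows
every iterated exponential. This extends the theorem of Rivas and Tessera on
virtually solvable groups and partially answers a question of Navas.
\end{abstract}

\section*{Introduction}

The convex subgroups of a left-ordered group $(G,\preceq)$ form a chain. For
$g\neq id$, let $G_g$ be the largest one that omits $g$ and $G^g$ the smallest one
that contains $g$. The group $G^g$ acts on the ordered set $G^g/G_g$. We call the
resulting permutation group a {\em component} of $\preceq$. By Conrad's theorem
\cite{conrad}, $\preceq$ is {\em Conradian} (a {\em $C$-ordering}) exactly when all
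its components are Abelian.

Rivas \cite[Theorem A]{rivas} proved that the space $\CO(G)$ of $C$-orderings of
any group is either finite, or uncountable and without isolated points. The space
$\LO(G)$ of all left-orderings behaves differently. For braid groups it can be
infinite and still have isolated points \cite{dd}. The dichotomy does hold in
$\LO(G)$ for groups of subexponential growth, whose orderings are all Conradian
\cite{navas}, and for groups with finitely many $C$-orderings \cite{rivas2}. Rivas
and Tessera \cite{rt} proved it for countable virtually solvable groups. As far as
we know, that is the strongest result to date for amenable groups. Whether the
dichotomy holds for all amenable groups is asked in \cite{rt} and, for finitely
generated groups, by Navas \cite[Question 5]{questions}.

We prove one theorem that contains all these dichotomies. Set $\exp_0(n)=n$ and
$\exp_{k+1}(n)=2^{\exp_k(n)}$. We call a group {\em moderate} if for each finitely
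generated subgroup $H$ there is $k$ such that the F\o lner function of $H$ satisfies
$$\Fol_H(n)\leq \exp_k(n)\quad\text{for infinitely many } n.$$
Locally virtually solvable groups are moderate, and so are many groups that are
not elementary amenable (see \S\ref{s-ex}). Given a class of groups $\V$, a
{\em $\V$-ordering} is a left-ordering whose components all lie in $\V$. These form
a subspace $\VO(G)$ of $\LO(G)$.

\bigskip
\noindent{\bf Theorem A.} {\em Let $\V$ be a class of moderate groups that contains
the Abelian groups and is closed under subgroups and quotients. Let $G$ be any
group. Then either $\VO(G)$ is finite and equal to $\CO(G)$, or $\VO(G)$ is
uncountable and has no isolated points.}
\bigskip

For the class of Abelian groups this is Rivas' theorem, which we use in the proof.
Note that $G$ itself need not be amenable. If $G$ is moderate and $\V$ is the class
of all moderate groups, then $\VO(G)=\LO(G)$. In this direction we have a more
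precise statement.

\bigskip
\noindent{\bf Theorem B.} {\em Suppose that $\LO(G)$ is infinite and has an isolated
point. Then $G$ has a subgroup $H$, generated by three elements, such that for
every $k$ one has $\Fol_H(n)>\exp_k(n)$ for all large $n$. In particular, the space of
left-orderings of a countable moderate group is finite or a Cantor set.}
\bigskip

We do not settle the question for all amenable groups, nor for all elementary
amenable ones, because the F\o lner function of an amenable group can be arbitrarily
large \cite{erschler2}. Theorem B says that a counterexample must have a F\o lner
function beyond every tower of exponentials of fixed height.

Both theorems come from a statement about parabolic fixed points, that is, points
which attract on one side and repel on the other.

\bigskip
\noindent{\bf Theorem C.} {\em Let $H=\langle d,s_-,s_+\rangle$ act transitively by
order-preserving bijections on a totally ordered set $\Omega$. Let $x$ be a fixed
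point of $d$, and put $z_\pm=s_\pm x$. Assume that:

\smallskip
\noindent{\rm (1)} $z_-<x<z_+$, and as $j\to+\infty$ the points $d^jz_+$ decrease to $x$
and the points $d^{-j}z_-$ increase to $x$;

\smallskip
\noindent{\rm (2)} no non-trivial element of $H$ fixes both $x$ and $z_+$, or both
$x$ and $z_-$.

\smallskip
\noindent Then for every $k$ one has $\Fol_H(n)>\exp_k(n)$ for all large $n$.}
\bigskip

The passage from an isolated ordering to such an action (\S\ref{s-AB}) builds on
known ideas. These are Navas' Conradian soul \cite{navas}, the study of convex
subgroups of isolated orderings in \cite{mr,matsumoto}, and approximation by moving
the base point, as in \cite{rt}. The proof of Theorem C (\S\ref{s-C}) borrows the
scheme of Moore's tower bound for Thompson's group $F$ \cite{moore}. A F\o lner set
gives sizes to intervals, these sizes grow geometrically in one direction, and
taking logarithms reproduces the same structure on a smaller scale. (The group $F$
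has since been shown to be non-amenable \cite{openai,kl}.) Moore uses explicit
elements of $F$, which we do not have. We obtain substitutes from hypothesis (2) by
a counting argument, and we iterate along a decreasing sequence of partial
orderings.

\section{Preliminaries}

\subsection{Spaces of orderings}

A basis for the topology of $\LO(G)$ is obtained by requiring the elements of a
finite set to be positive. In this section $\V$ is any class of groups that
contains the Abelian groups and is closed under subgroups and quotients.

\begin{lem}\label{l-ops}
Each of the following operations turns a $\V$-ordering on $G$ into a $\V$-ordering:
\begin{itemize}
\item[\rm (i)] restricting it to a subgroup;
\item[\rm (ii)] replacing it, on a convex subgroup, by any $\V$-ordering of that
subgroup;
\item[\rm (iii)] reversing the signs of the elements of $G^g\setminus G_g$, for some
$g\neq id$.
\end{itemize}
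\end{lem}

\begin{proof}
Let $K\leq G$ and $id\neq g\in K$. Then $K^g\subset G^g$ and $K\cap G_g\subset K_g$. If $N$
is the kernel of the action of $G^g$ on $G^g/G_g$, the component of $K$ at $g$ is
therefore a quotient of $K^g/(N\cap K^g)$. This gives (i). Operation (ii) does not
change the components above the given subgroup. Operation (iii) changes neither
the convex subgroups nor the components.
\end{proof}

A {\em normal rational series} is a chain $\{id\}=G_0<G_1<\dots<G_r=G$ of normal
subgroups with torsion-free rank-1 Abelian quotients $G_i/G_{i-1}$. Choosing an
orientation of each quotient gives $2^r$ {\em lexicographic} orderings. They are
Conradian, and their convex subgroups are the $G_i$. We use the following results.
Parts (i) and (ii) are \cite[Theorems A and B]{rivas}. Part (iii) is Tararin's
theorem \cite[Theorem 5.2.1]{km}.

\begin{thm}\label{t-known}
{\rm (i)} If $\CO(G)$ is infinite, then it is uncountable and has no isolated points.

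\noindent{\rm (ii)} If $\CO(G)$ is finite and non-empty, then $G$ has a normal
rational series in which no $G_{i+1}/G_{i-1}$ is Abelian, and all $C$-orderings of
$G$ are lexicographic.

\noindent{\rm (iii)} Suppose that $G$ has a normal rational series and that, for
$1\leq i<r$, some element of $G_{i+1}$ acts on $G_i/G_{i-1}$ as a negative number.
Then all left-orderings of $G$ are lexicographic.
\end{thm}

\subsection{From actions to orderings}\label{s-base}

Let $\preceq$ be a $\V$-ordering on a group $D$ with a maximal proper convex subgroup
$C$. Assume that the corresponding component $D/N$ is not Abelian. Let $\Omega=D/C$,
let $x\in\Omega$ be the coset $C$, and let $\overline\Omega$ be the Dedekind completion of
$\Omega$, without endpoints. For $y\in\overline\Omega$, define a left-ordering $\preceq^y$ on $D$
by
$$g\succ^y id\iff gy>y,\ \text{ or }\ gy=y \text{ and } g\succ id.$$
Thus $\preceq^x$ is $\preceq$, and the stabilizer of $y$ is $\preceq^y$-convex. This
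stabilizer contains $N$, so the components above it are quotients of subgroups of
$D/N$. Together with Lemma \ref{l-ops}(i), this shows that $\preceq^y$ is a
$\V$-ordering.

\begin{lem}\label{l-base}
The set $\Omega$ is densely ordered. There is an open interval $U\ni x$ of
$\overline\Omega$ such that the orderings $\preceq^y$, $y\in U$, are pairwise distinct. In
particular, $\VO(D)$ is uncountable.
\end{lem}

\begin{proof}
By maximality of $C$, an invariant partition of $\Omega$ into intervals has either one
class or only singletons. If $\Omega$ had two consecutive points, the partition into
points at finite distance would give $\Omega\cong\Z$, and $D/N$ would be Abelian. So
$\Omega$ is densely ordered. The translates of a non-empty open interval cover
$\overline\Omega$, because the connected components of their union induce an invariant
partition of $\Omega$ into infinite intervals.

Some $f\notin N$ has a fixed point in $\overline\Omega$. Otherwise $D/N$ would be
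Archimedean, hence Abelian by the theorems of H\"older and Conrad \cite{conrad}.
Let $U$ be a connected component of the set of points moved by $f$. It has an
endpoint $w\in\overline\Omega$, and after conjugating $f$ we may assume $x\in U$. Given
$y<y'$ in $U$, choose $h$ with $hy<w<hy'$. Some power $f^j$ sends both $y$ and $y'$
into $(hy,hy')$. Then $h^{-1}f^j$ is positive for $\preceq^y$ and negative for
$\preceq^{y'}$. Finally, $U$ is uncountable because $\overline\Omega$ is dense and complete.
\end{proof}

\subsection{F\o lner functions}

For $H$ generated by a finite set $S$, we let $\Fol_H(n)$ be the least size of a
non-empty finite set $A\subset H$ with $\sum_{s\in S}|A\triangle As|\leq|A|/n$. It is infinite if
there is no such set. Changing $S$ rescales $n$ by a bounded factor, which does not
affect being moderate. The F\o lner function does not increase in a quotient: push
forward the indicator function of $A$ and take a suitable superlevel set. So
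moderate groups are closed under subgroups and quotients. Up to rescaling, the
F\o lner function does not increase in a finitely generated subgroup either
\cite{erschler}. Hence, for a finitely generated group, it is enough to test the
group itself.

\section{Proof of Theorem C}\label{s-C}

Assume, for a contradiction, that there is $k$ such that, for infinitely many $n$,
there is a finite set $A=A_n\subset H$ with
$$|A|\leq\exp_k(n),\qquad |A\triangle Ah|=O(|A|/n)\ \text{ for each fixed } h\in H.$$
We let $n$ tend to infinity along these values. A property holds for {\em most} $g$ if
it fails for $O(|A|/n)$ elements $g\in A$. It holds for {\em almost all} $g$ if it fails
for $o(|A|)$ elements. The implied constants may depend on the fixed group elements
involved. Both notions are stable under finite conjunctions and under replacing $g$
by $gh$ with $h$ fixed. Logarithms are in base $2$ unless indicated.

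For $I\subset\Omega$ and $y\in\Omega$, put
$$\nu(I)=|\{g\in A: gx\in I\}|,\qquad t(y)=\nu(\{y':y'<y\}).$$
Thus $t$ is non-decreasing, and $t(y')-t(y)=\nu([y,y'))$ for $y<y'$.

By (1), $\Omega$ is densely ordered. The {\em basin} of $x$ is the $d$-invariant interval
$$B=\bigcup_{j\geq0}\,[d^jz_-,d^{-j}z_+].$$
The element $d$ moves each point of $B\setminus\{x\}$ to the left. If $y,y'\in B$ lie on the
same side of $x$, then $d^jy<y'$ for all large $j$.

Let $W=B\cap s_+^{-1}\big((x,d^{-1}z_+)\big)$. This is an open interval containing $x$.
{\em Every interval $(y,y')$ with $y<y'$ contains a translate of $W$}: if $y=hx$, take
$hd^js_+W$ with $j$ large. Replacing $s_\pm$ by $d^{\pm j}s_\pm$ with $j$ large changes
neither $H$ nor $B$ nor the hypotheses. So, keeping $W$ fixed, we may assume
$z_\pm\in W$.

\subsection{On elements that nearly preserve a configuration}

We first show that intervals cannot have extremely different sizes.

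\begin{lem}\label{l-size}
Fix $y<y'$ in $\Omega$, $h\in H$ and $M\geq1$. For almost all $g$,
$$\nu(g[y,y'))\geq M\qquad\text{and}\qquad \nu(g[y,y'))\geq(\log\nu(ghW))^M.$$
\end{lem}

\begin{proof}
The interval $[y,y')$ contains infinitely many points $h_ix$, and for each $i$ we have
$gh_i\in A$ for most $g$. This gives the first inequality.

Define $\beta_{i+1}=2^{\beta_i^{1/M}}$, with $\beta_0$ so large that the sequence increases and
$\beta_{i+2}\geq2^{\beta_i}$. Let $\phi(\alpha)$ be the number of terms $\beta_i\leq\alpha$, and put
$f(g)=\phi(\nu(gW))$. Then $\max f\leq\phi(\exp_k(n))=o(n)$.

If $aW\subset bW$, then $f(ga)\leq f(gb)$ for all $g$, while
$$\sum_{g\in A}\big(f(gb)-f(ga)\big)\leq|Aa\triangle Ab|\max f=o(|A|).$$
So $f(ga)=f(gb)$ for almost all $g$. For $s\in\{d,s_-,s_+\}$, the set $W\cap sW$ is a
neighborhood of $sx$, so it contains a translate of $W$. Hence $f(gs)=f(g)$ for almost
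all $g$, and the same then holds for each fixed $s\in H$.

Choose $a$ with $aW\subset[y,y')$. For almost all $g$,
$$\phi\big(\nu(g[y,y'))\big)\geq f(ga)=f(gh)\geq1.$$
So there is $i$ with $\nu(g[y,y'))\geq\beta_i$ and $\nu(ghW)<\beta_{i+1}$. This is the second
inequality.
\end{proof}

The next lemma is the only place where hypothesis (2) is used.

\begin{lem}\label{l-count}
Let $Y\subset W$ be a finite set with at least two points. Suppose that almost every
$g\in A$ is given a {\em color}, from a fixed finite set, and an {\em anchor}
$z=z(g)\in Y$ of the form $d^jz_\pm$. For $y\in Y\setminus\{z\}$, put
$\delta_y(g)=|t(gy)-t(gz)|$. Then for large $n$ there are $g,g'\in A$ with the same color and
the same anchor $z$, such that $gx\neq g'x$ and
$$|t(gy)-t(g'y)|<\tfrac14\min\{\delta_y(g),\delta_y(g')\}\quad\text{for all }y\in Y\setminus\{z\}.$$
\end{lem}

\begin{proof}
Let $m=|Y|$ and $\theta=11/10$. By Lemma \ref{l-size}, we may discard those $g$ for which
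some $\delta_y(g)$ is less than $2$. Put
$$\lambda_y=\lfloor\log_\theta\delta_y(g)\rfloor,\qquad J(g)=\max_y\lambda_y,\qquad
\gamma(g)=\min_y\theta^{\lambda_y}.$$
Group the elements $g$ into {\em classes} according to their color, their anchor $z$,
the vector $(\lambda_y)$, and the integer $\lfloor10\,t(gz)/\gamma\rfloor$. If $g,g'$ are in the same class,
then $|t(gz)-t(g'z)|\leq\gamma/10$ and $|\delta_y(g)-\delta_y(g')|\leq\theta^{\lambda_y}/10$. The required
inequalities follow. So it is enough to rule out that $gx$ is constant on each class.

Call a class {\em thick} if it has at least $\gamma/J^{m+2}$ elements. There are $O(J^m)$
vectors $(\lambda_y)$ with maximum $J$, and each of them accounts for $O(|A|/\gamma)$ classes. So
the classes with $J\geq J_0$ that are not thick contain
$O(|A|\sum_{J\geq J_0}J^{-2})=O(|A|/J_0)$ elements in total. By Lemma \ref{l-size}, for each
$J_0$ we have $J(g)\geq J_0$ for almost all $g$. Hence almost all $g$ lie in thick classes.
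Since $J(g)\leq8\log\nu(gW)$, Lemma \ref{l-size} also gives $\gamma/J^{m+2}\geq3$ for almost all $g$.

Suppose now that $gx$ is constant on each class. Then
\begin{equation}\label{e-heavy}
\nu(\{gx\})\geq\gamma(g)/J(g)^{m+2}\quad\text{for almost all }g.
\end{equation}
Consider a thick class with at least three elements and anchor $z$. By hypothesis
(2), the points $gz$ are pairwise distinct as $g$ runs over the class. Their $t$-values
differ by at most $\gamma/10$. So, leaving out the rightmost point, their masses
$\nu(\{gz\})$ add up to at most $\gamma/10$. It follows that at least half of the elements of
the class satisfy $\nu(\{gz\})\leq J^{m+2}$. There are at most $m$ anchors. Passing to a
subsequence of $n$, we get a fixed $z=sx$ such that
\begin{equation}\label{e-light}
\nu(\{gsx\})\leq J(g)^{m+2}\quad\text{for at least $|A|/(3m)$ elements }g\in A.
\end{equation}
Apply Lemma \ref{l-size} to the intervals $s[y,y')$ with $y<y'$ in $Y$, taking $M=2m+5$
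and $h\in\{id,s\}$. This gives $\gamma(gs)>J(g)^{m+2}J(gs)^{m+2}$ for almost all $g$. Then
(\ref{e-heavy}), applied at $gs$, contradicts (\ref{e-light}).
\end{proof}

\subsection{On the direction in which sizes grow}

Fix $e\in H$ such that $e^{-1}x<x<ex$ and $e^{\pm1}x\in B$, and put $K=\langle d,e\rangle$. For a
subsemigroup $Q\subset K$, write $a\sq b$ when $a^{-1}b\in Q$. We call $Q$ {\em admissible} if:
\begin{itemize}
\item[(A1)] $dQ=Q=Qd$, and $a\sq b$ implies $ax<bx$;
\item[(A2)] $id\sq de\sq e$ and $de^{-1}\sq e^{-1}$;
\item[(A3)] for each $q\in Q$, we have $d^je\sq q$ and $q^{-1}\sq d^{-j}e^{-1}$ for all large $j$;
\item[(A4)] if $p\sq a\sq p'$, $\,p\sq b\sq p'$ and $ax<bx$, then $a\sq b$.
\end{itemize}
The relation $\sq$ is transitive and left-invariant. It is unchanged if either side is
multiplied on the right by a power of $d$. For admissible $Q$, put
$$L=\{q\in Q: d^je^{-1}\sq q^{-1}\text{ for some }j\},\qquad
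R=\{q\in Q: q\sq d^{-j}e\text{ for some }j\}.$$
By (A2), these conditions persist when $j$ is increased. Both sets contain $e$ and
are invariant under multiplication by $d^{\pm1}$ on either side.

A {\em gauge} for $Q$ is a function $\psi:H\to\Z$, depending on $n$, such that
$\psi(gd)\geq\psi(g)$ for most $g$ and, for each fixed $q\in Q$, $\psi(gq)>\psi(g)$ for most $g$. The
basic example is
$$Q_0=\{q\in K: qx>x\},\qquad \psi_0(g)=t(gx).$$
Given a gauge, put
$$\ell^+(g)=\psi(ge)-\psi(g),\qquad\ell^-(g)=\psi(g)-\psi(ge^{-1}).$$
Split $A$ into two {\em types}, $A^+=\{g\in A:\ell^+(g)\geq\ell^-(g)\}$ and $A^-=A\setminus A^+$.

These notions have a symmetry. Reverse the order of $\Omega$ and replace $(d,e,Q,\psi)$ by
$(d^{-1},e^{-1},Q^{-1},-\psi)$. Then $\ell^+$ and $\ell^-$ are exchanged, and $L,R$ become
$R^{-1},L^{-1}$. The two types are exchanged except for ties, which play no role below.

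\begin{lem}\label{l-type}
Let $\psi$ be a gauge for an admissible semigroup $Q$.
\begin{itemize}
\item[\rm (i)] For each $w\in K$, the elements $g$ and $gw$ have the same type for most $g$.
\item[\rm (ii)] If $p\in L$ and $q\in Q$, then for most $g\in A^+$,
$$\psi(gq)-\psi(g)\geq\psi(g)-\psi(gp^{-1}).$$
If $p\in Q$ and $q\in R$, then the inequality with $\leq$ holds for most $g\in A^-$.
\item[\rm (iii)] For each $j\in\Z$ and most $g\in A^+$,
$$\psi(gd^je)-\psi(g)\geq2\big(\psi(gd^{j+1}e)-\psi(g)\big).$$
\end{itemize}
\end{lem}

\begin{proof}
By (A2) and the definition of a gauge,
\begin{equation}\label{e-mono}
\ell^+(gd)\leq\ell^+(g)\quad\text{and}\quad\ell^-(gd)\geq\ell^-(g)\qquad\text{for most }g.
\end{equation}
So for most $g$, $gd\in A^+$ implies $g\in A^+$. The sets $A^+d^{-1}$ and $A^+$ have the same
size, so their symmetric difference has size $O(|A|/n)$. This proves (i) for $w=d$.

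For (ii), choose $j\geq0$ with $d^je\sq q$ and $d^je^{-1}\sq p^{-1}$. For most $g\in A^+$ we have
$gd^j\in A^+$ and $\psi(gd^j)\geq\psi(g)$. Hence
$$\psi(gq)-\psi(g)\geq\ell^+(gd^j)\geq\ell^-(gd^j)\geq\psi(g)-\psi(gp^{-1}).$$
The second assertion is symmetric.

Next we prove (i) for $w=e$. Consider the elements $g\in A^-$ with $ge\in A^+$, and put
$\sigma=\psi(gd^{-1}e)+\psi(gede^{-1})$. Apply (ii) at $g$, with $q=d^{-1}e\in R$ and
$p=ed^{-1}e^{-1}\in Q$. This gives $\sigma\leq2\psi(g)$. Apply (ii) at $ge$, with $q=e^{-1}d^{-1}e\in Q$
and $p=ed^{-1}\in L$. This gives $\sigma\geq2\psi(ge)$. Each of these has $O(|A|/n)$ exceptions, as
does $\psi(ge)>\psi(g)$. So there are only $O(|A|/n)$ such elements $g$. We conclude as we did
for $d$, and (i) follows for all $w\in K$.

For (iii), apply (ii) at $gd^{j+1}e$, with $p=d^{j+1}e\in L$ and $q=e^{-1}d^{-1}e\in Q$.
\end{proof}

We can now produce the elements that we need.

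\begin{prop}\label{p-short}
For each $m\geq1$ there is $e\in H$ with $ex>x$ such that every word of length at most $m$
in $d^{\pm1},e^{\pm1}$ sends $x$ into $B$.
\end{prop}

\begin{proof}
{\em Step 1.} Apply Lemma \ref{l-count} to $Y=\{z_-,x,z_+\}$. Give $g$ the anchor $z_-$ if
$t(gx)-t(gz_-)\leq t(gz_+)-t(gx)$, and the anchor $z_+$ otherwise. Then $\delta_x(g)$ is the
smaller of these two differences. The lemma yields $g,g'$ with $gx\neq g'x$ and
$$gz_-<g'x<gz_+,\qquad g'z_-<gx<g'z_+.$$
So one of $(g^{-1}g')^{\pm1}$ is an element $e_0$ with $z_-<e_0^{-1}x<x<e_0x<z_+$. From now on
$e_0$ is fixed, independently of $n$.

\smallskip
{\em Step 2.} Define types using $e_0$, $Q_0$ and $\psi_0$. Choose $j$ so large that the points
$b_i=d^{j+i}e_0x$, $0\leq i\leq m$, lie in $W$. Thus $x<b_m<\dots<b_0$.

Let $g\in A^+$. Consider the points $d^{-i}z_-\in W$, $0\leq i<N$. Divide the triples
$y<y'<y''$ of such points in two kinds, according to whether or not
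$t(gy'')-t(gy')\geq t(gy')-t(gy)$. By Ramsey's theorem, if $N$ is large in terms of $m$, some
$m+2$ of the points have all their triples of the same kind. If the inequality holds
for them, take the leftmost point as the anchor $z$. Otherwise take the rightmost.
Call the other points $a_0<\dots<a_m$. In both cases, for $1\leq i\leq m$,
\begin{equation}\label{e-a}
t(ga_i)-t(ga_{i-1})\geq\tfrac12\delta_{a_i}(g).
\end{equation}
We have $d^le_0^{-1}x\leq z$ for some $l$. So Lemma \ref{l-type}(ii) gives
$t(gx)-t(gz)\leq t(gb_i)-t(gx)$ for most $g\in A^+$. Together with Lemma \ref{l-type}(iii), this
shows that for most $g\in A^+$ and $1\leq i\leq m$,
\begin{equation}\label{e-b}
t(gb_{i-1})-t(gb_i)\geq t(gb_i)-t(gx)\geq\tfrac12\delta_{b_i}(g).
\end{equation}
For $g\in A^-$, make the symmetric construction, with the points $d^{-j-i}e_0^{-1}x$ on the
left and a Ramsey subset of the points $d^iz_+$ on the right.

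Let $Y$ consist of all the points considered, and color $g$ by its type and its Ramsey
subset. Lemma \ref{l-count} yields a pair $g,g'$, which we may assume by symmetry to lie
in $A^+$. Put $u=g^{-1}g'$, so that $ux\neq x$. By (\ref{e-a}) and (\ref{e-b}), for $g$ and for $g'$,
$$u^{\pm1}a_i>a_{i-1}\quad\text{and}\quad u^{\pm1}b_i<b_{i-1}\qquad(1\leq i\leq m).$$
By construction, $d^{\pm1}a_i\geq a_{i-1}$ and $d^{\pm1}b_i\leq b_{i-1}$. So each of $d^{\pm1},u^{\pm1}$ maps
$[a_i,b_i]$ into $[a_{i-1},b_{i-1}]$. Words of length at most $m$ therefore send $x\in[a_m,b_m]$
into $[a_0,b_0]\subset B$. Take $e=u$ or $e=u^{-1}$.
\end{proof}

\subsection{On taking logarithms}

In this subsection a {\em word} is a word in $d^{\pm1},e^{\pm1}$. It is {\em positive} if it moves $x$ to
the right.

\begin{lem}\label{l-log}
Let $m\geq3$, and assume that all words of length at most $m$ send $x$ into $B$. Let $Q$ be an
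admissible semigroup containing all positive words of length at most $2m+1$. Let $\psi$
be a gauge for $Q$ with $|\psi|\leq M=M_n$, where $M\geq1$. Then there is an admissible semigroup
$Q'$ that contains all positive words of length at most $m$ and has a gauge $\psi'$ with
$|\psi'|\leq\log(2M)$.
\end{lem}

\begin{proof}
Let $Q_L$ and $Q_R$ be the semigroups generated by $L$ and $R$, and put $Q'=Q_L\cap Q_R$. Write
$\sq_L$ for the relation defined by $Q_L$.

\smallskip
{\em Step 1: every positive word $w$ of length at most $m$ lies in $L\cap R$.}
Let $b$ be whichever of $e^{-1},w^{-1}$ sends $x$ further to the left (either one in case of
a tie). Since $dbx<bx$, the hypothesis on words of length at most $2m+1$ gives
$$db\sq b,\qquad db\sq e^{-1},\qquad db\sq w^{-1}.$$
Choose $j\geq0$ with $d^je^{-1}x<w^{-1}x$. Then
$$d^{j+1}b\sq d^je^{-1}\sq id\qquad\text{and}\qquad d^{j+1}b\sq w^{-1}\sq id.$$
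By (A4), $d^je^{-1}\sq w^{-1}$, so $w\in L$. By symmetry, $w\in R$.

\smallskip
{\em Step 2: $Q'$ is admissible.} We first show that
\begin{equation}\label{e-convex}
p\sq_Lb\ \text{ and }\ p\sq a\sq b\quad\Longrightarrow\quad a\sq_Lb.
\end{equation}
Take a chain $p=p_0,p_1,\dots,p_l=b$ with each $p_{i-1}^{-1}p_i\in L$. Let $i\geq1$ be the first index
with $p_ix>ax$. Then $a\sq p_i$, by assumption if $i=l$ and by (A4) otherwise. It is enough
to show that $a^{-1}p_i\in L$.

For some $j$, the element $c=p_id^je^{-1}$ satisfies $c\sq p_{i-1}$, and we need $c\sq a$. This is
clear if $i=1$. If $i>1$, then (A3) gives an element $r=p_{i-1}d^{-j'}e^{-1}$ with $c\sq r$ and
$p\sq r\sq p_{i-1}\sq b$. Since $rx<p_{i-1}x\leq ax$, (A4) gives $r\sq a$. So $c\sq a$, and
(\ref{e-convex}) is proved.

Now we check the axioms for $Q_L$. Axiom (A1) is clear, and (A2) follows from Step 1
because $m\geq3$. Axiom (A4) and the first half of (A3) follow from (\ref{e-convex}) and
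the same axioms for $Q$. For the second half of (A3), let $q\in Q_L$ have last factor
$p\in L$. Then $q^{-1}=p^{-1}$ or $q^{-1}\sq_Lp^{-1}$. For large $j$ we have
$$d^je^{-1}\sq p^{-1}\sq d^{-j}e^{-1}\qquad\text{and}\qquad d^je^{-1}\sq_Ld^{-j}e^{-1}.$$
By (\ref{e-convex}), $p^{-1}\sq_Ld^{-j}e^{-1}$, as needed. So $Q_L$ is admissible, and by symmetry
so is $Q_R$. The axioms pass to the intersection $Q'$.

\smallskip
{\em Step 3: the gauge.} Define
$$\psi'(g)=\begin{cases}
\lfloor\log\ell^-(g)\rfloor&\text{if }\ell^+(g)\geq\ell^-(g)\geq1,\\
-\lfloor\log\ell^+(g)\rfloor&\text{if }\ell^-(g)>\ell^+(g)\geq1,\\
0&\text{otherwise.}
\end{cases}$$
Then $|\psi'|\leq\log(2M)$, and most $g$ fall under one of the first two cases. By
(\ref{e-mono}) and Lemma \ref{l-type}(i), $\psi'(gd)\geq\psi'(g)$ for most $g$. We claim that, for
$p\in L$,
\begin{equation}\label{e-double}
\ell^-(gp)\geq2\ell^-(g)\quad\text{for most }g\in A^+.
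\end{equation}
All the inequalities below hold for most $g\in A^+$, and we use Lemma \ref{l-type}(i)
freely.

Choose $j\geq0$ with $d^je^{-1}\sq p^{-1}$, and put $g_1=gp$. Apply Lemma \ref{l-type}(ii) at
$g_1d^ie^{-1}$, with the elements $ed^{-1}e^{-1}\in L$ (Step 1) and $ed^{-i}\in Q$. This gives
$$\psi(g_1)-\psi(g_1d^{i+1}e^{-1})\leq2\big(\psi(g_1)-\psi(g_1d^ie^{-1})\big)\qquad(0\leq i<j).$$
Therefore
$$\psi(gp)-\psi(g)\leq\psi(g_1)-\psi(g_1d^je^{-1})\leq2^j\ell^-(gp).$$
On the other hand, choose $l$ with $d^le\sq p$. Parts (iii) and (ii) of Lemma \ref{l-type}
give
$$\psi(gp)-\psi(g)\geq2^{j+1}\big(\psi(gd^{l+j+1}e)-\psi(g)\big)\geq2^{j+1}\ell^-(g).$$
This proves (\ref{e-double}). By symmetry, for $q\in R$ we have $\ell^+(g)\geq2\ell^+(gq)$ for most
$g\in A^-$.

Each $q\in Q'$ is both a product of elements of $L$ and a product of elements of $R$. Using
the first product on $A^+$ and the second on $A^-$, we get $\psi'(gq)>\psi'(g)$ for most $g$.
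\end{proof}

\begin{proof}[End of the proof of Theorem C]
Put $m_0=3$ and $m_{i+1}=2m_i+1$. Fix $e$ as given by Proposition \ref{p-short} for
$m=m_{k+1}$. Start from $Q_0$ and $\psi_0$, for which $|\psi_0|\leq\exp_k(n)$. Apply Lemma \ref{l-log}
$k+1$ times, with $m=m_k,\dots,m_0$. We obtain $\psi:H\to\Z$ such that $|\psi|=O(\log n)$ and
$\psi(ge)\geq\psi(g)+1$ for most $g$. Hence
$$\sum_{g\in A}\big(\psi(ge)-\psi(g)\big)\geq|A|-O\Big(\frac{|A|\log n}{n}\Big).$$
But this sum is at most $|A\triangle Ae|\max|\psi|=O(|A|\log n/n)$. This is a contradiction for
large $n$.
\end{proof}

\section{Proofs of Theorems A and B}\label{s-AB}

In the next two subsections $\V$ is any class that contains the Abelian groups and is
closed under subgroups and quotients. Its members need not be moderate.

\subsection{On isolated Conradian orderings}

The following lemma adapts arguments from \cite{rivas,rivas2}.

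\begin{lem}\label{l-conrad}
Suppose that a $C$-ordering $\preceq$ on a group $C$ is isolated in $\VO(C)$. Then $C$ has a
normal rational series $\{id\}=C_0<\dots<C_r=C$, and every $\V$-ordering on $C$ is
lexicographic.
\end{lem}

\begin{proof}
The ordering $\preceq$ is isolated in $\CO(C)$, so Theorem \ref{t-known}(i),(ii) provides
the series. We may assume $r\geq2$. Let $\chi_i:C\to\Q^*$ describe the action by conjugation on
$C_i/C_{i-1}$. It is trivial on $C_i$. For $i<r$ it is non-trivial on $C_{i+1}$, since
$C_{i+1}/C_{i-1}$ is not Abelian.

Let $i+1<r$, and pick $g$ with $\chi_{i+1}(g)=p/q\neq1$. For $b\in C_{i+1}$ we have
$gb^qg^{-1}\in b^pC_i$, so $\chi_i(b)^q=\chi_i(b)^p$. Thus $\chi_i(C_{i+1})=\{\pm1\}$. By Theorem
\ref{t-known}(iii), all left-orderings of $C_{r-1}$ are lexicographic. The same holds for
$C$ if $\chi=\chi_{r-1}$ takes a negative value, so assume that it does not.

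Then $\chi$ embeds $C/C_{r-1}$ in the free Abelian group $\Q_{>0}^*$, so $C/C_{r-1}\cong\Z$. Identify
$T=C_{r-1}/C_{r-2}$ with a subgroup of $\Q$, preserving the ordering induced by $\preceq$. The
group $E=C/C_{r-2}\cong T\rtimes\Z$ acts faithfully on $\R$ by the maps $y\mapsto\chi y+\tau$, $\tau\in T$. The
orbit of an irrational $y$ is free and defines a left-ordering on $E$ in which $T$ is not
convex. As $y$ tends to one of $\pm\infty$, these orderings converge to the one induced by
$\preceq$. If $E$ belonged to $\V$, extending them by $\preceq$ on $C_{r-2}$ would contradict
isolation. Hence $E\notin\V$.

Now consider any $\V$-ordering on $C$, and take $g\in C_{r-1}\setminus C_{r-2}$. The orderings of
$C_{r-1}$ are lexicographic, so $C^g\supset C_{r-1}$ and $C_g\cap C_{r-1}=C_{r-2}$. Suppose that $C^g=C$,
and let $N$ be the kernel of the action on $C/C_g$. Then
$[N,C_{r-1}]\subset N\cap C_{r-1}\subset C_{r-2}$, so $\chi(N)=1$. It follows that $N\subset C_{r-1}$, and hence
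$N\subset C_{r-2}$. This makes $E$ a quotient of the component $C/N\in\V$, which is impossible.
So $C^g\neq C$. Convex subgroups are closed under taking roots and $C/C_{r-1}\cong\Z$, so
$C^g=C_{r-1}$. The ordering is therefore lexicographic.
\end{proof}

\subsection{On isolated non-Conradian orderings}

\begin{prop}\label{p-parabolic}
Suppose that a non-Conradian ordering $\preceq$ is isolated in $\VO(G)$. Then $G$ has a
three-generated subgroup with a quotient that belongs to $\V$ and satisfies the
hypotheses of Theorem C.
\end{prop}

\begin{proof}
There are only finitely many convex subgroups. Otherwise, given any finite set, we
could reverse the signs on some $G^g\setminus G_g$ disjoint from it, and Lemma
\ref{l-ops}(iii) would contradict isolation. Let $C$ be the largest convex subgroup on
which $\preceq$ is Conradian, and let $D$ be the next one. The corresponding component is
not Abelian, so we may use the notation $\Omega,x,U,\preceq^y$ of \S\ref{s-base}.

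By Lemma \ref{l-ops}(ii), the restrictions of $\preceq$ are isolated in $\VO(C)$ and in
$\VO(D)$. Let $C_0<\dots<C_r=C$ be the series given by Lemma \ref{l-conrad}. For every
$y\in\overline\Omega$, the restriction of $\preceq^y$ to $C$ is lexicographic. In particular,
\begin{equation}\label{e-stab}
\text{the stabilizer of $y$ in $C$ is one of the groups }C_i.
\end{equation}

Let $S\subset D$ be a finite set such that $\preceq$ is the only $\V$-ordering on $D$ for which $S$ is
positive. Shrink $U$ so that $U\subset(s^{-1}x,sx)$ for all $s\in S\setminus C$. Then $sy>y$ for these $s$
and all $y\in U$. For $y\in U\setminus\{x\}$, the ordering $\preceq^y$ differs from $\preceq$ by Lemma
\ref{l-base}. Hence
\begin{equation}\label{e-neg}
\text{for each $y\in U\setminus\{x\}$ there is $s\in S\cap C$ with }sy<y.
\end{equation}
In particular $r\geq1$. Put $C'=C_{r-1}$, and fix $d\in C\setminus C'$ with $d\succ id$.

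\smallskip
\noindent{\em Claim 1. We have $dy<y$ for all $y\in U\setminus\{x\}$.}

\smallskip
Suppose first that $C'$ fixes $y$. The element $s$ of (\ref{e-neg}) is then not in $C'$.
So $\preceq$ and $\preceq^y$ induce opposite orderings on $C/C'$, and this gives $dy<y$.

Now take any $y\in U$ with $y>x$, and let $y_*=\inf C'y$, a point fixed by $C'$. If $dy=y$, then
$y_*=y$ by (\ref{e-stab}). If $dy\neq y$, then one of the points $d^{\pm1}y$ lies to the left of
$C'y$, because $C'$ is convex for the restriction of $\preceq^y$ to $C$. In both cases
$x<y_*\leq y$, so $dy_*<y_*$ by the first case. Since $dy_*=\inf C'dy$, this forces $dy<y$. For
$y<x$, argue in the same way with $\sup C'y$.

\smallskip
\noindent{\em Claim 2. There are an index $i$ and points $z_-<x<z_+$ in $U\cap\Omega$ whose stabilizers in
$C$ both equal $C_i$. Every $h\in D$ with $hx\in U$ normalizes $C_i$.}

\smallskip
Let $U_-$ and $U_+$ be the parts of $U\cap\Omega$ to the left and to the right of $x$. Choose
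$z_\pm\in U_\pm$ whose stabilizer $C_{i_\pm}$ in $C$ is as small as possible. By (\ref{e-stab}),
$C_{i_\pm}$ fixes $U_\pm$ pointwise. By Claim 1, the points $d^{\pm j}z_\pm$ converge to $x$, and they
have the same stabilizers in $C$ as $z_\pm$. So the pointwise stabilizer in $D$ of any open
interval of $\Omega$ containing $x$ is a group $C_l$ with $l\leq\min\{i_-,i_+\}$.

If $hx\in U_\pm$, then $h^{-1}C_{i_\pm}h$ fixes such an interval, namely $h^{-1}U_\pm$. Comparing
Hirsch lengths gives $i_\pm\leq\min\{i_-,i_+\}$. So $i_-=i_+=:i$, and $C_i$ is the pointwise
stabilizer of $U\cap\Omega$. If $hx\in U$, then $h^{-1}C_ih$ is the pointwise stabilizer of
$h^{-1}U\cap\Omega$, so it is some $C_l$. Comparing Hirsch lengths again gives $l=i$. This proves
the claim.

\smallskip
Write $z_\pm=s_\pm x$, and consider the permutation group induced by $\langle d,s_-,s_+\rangle$ on the
orbit of $x$. It is a quotient of a subgroup of a component, so it belongs to $\V$.
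Hypothesis (1) of Theorem C follows from Claim 1. By Claim 2, $C_i$ is normalized by
the three generators and fixes $x$, so it fixes the whole orbit. This gives
hypothesis (2).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem A]
Suppose that $\VO(G)$ has an isolated point. Since the groups in $\V$ are moderate,
Proposition \ref{p-parabolic} and Theorem C show that this point is Conradian. By
Lemma \ref{l-conrad}, $\VO(G)$ is then finite and equal to $\CO(G)$.

It remains to show that $\VO(G)$ is uncountable when it is infinite. If it equals
$\CO(G)$, this is Theorem \ref{t-known}(i). Otherwise some $\V$-ordering has a non-Abelian
component, and we apply Lemmas \ref{l-base} and \ref{l-ops}(ii).
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\V$ be the class of all groups. Since $\LO(G)$ is infinite, Lemma \ref{l-conrad} shows
that the isolated ordering is not Conradian. Proposition \ref{p-parabolic} gives a
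three-generated subgroup $H$ with a quotient to which Theorem C applies. The F\o lner
function of $H$ is at least that of this quotient. For the last assertion, recall
that if $G$ is countable then $\LO(G)$ is compact, metrizable and totally disconnected.
\end{proof}

\section{Some examples}\label{s-ex}

\begin{ex}
The F\o lner function of a wreath product is bounded by an exponential expression in
those of its factors \cite{erschler}. So the finitely generated groups with
$\Fol(n)\leq\exp_k(n)$ for some $k$ and all large $n$ form a class closed under wreath
products. By the Magnus embedding, this class contains the free solvable groups.
Hence it contains all finitely generated virtually solvable groups. Theorem B
therefore recovers \cite[Theorem 1.1]{rt}. It also extends that result to
locally virtually solvable groups of any cardinality, with no bound on the derived
lengths: their spaces of left-orderings are finite or have no isolated points.
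\end{ex}

\begin{ex}
Groups generated by bounded automata belong to the same class, by the embedding
theorem and the isoperimetric estimates of \cite{bkn}. One of them is the Basilica
group, which is left-orderable \cite{gko}. It cannot be built from groups of
subexponential growth by the elementary operations (see \cite{bkn}). Since it is not
solvable, it has infinitely many left-orderings. So its space of left-orderings is a
Cantor set. The same holds for its iterated wreath products with itself and with
finitely generated left-orderable solvable groups.
\end{ex}

\begin{ex}
The alternative that occurs in Theorem A depends on $\V$. The Baumslag--Solitar group
$B(1,2)$ has four $\V$-orderings when $\V$ is the class of Abelian groups, and a Cantor set
of them when $\V$ is the class of metabelian groups \cite{rivas}. Some restriction on $\V$
is necessary: for the class of all groups, the conclusion fails for the braid group
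$B_3$ \cite{dd}. We do not know whether it holds for the class of all amenable groups.
It would be enough to show that the groups of Theorem C are never amenable.
\end{ex}

\begin{thebibliography}{99}

\bibitem{bkn} {\sc L. Bartholdi, V. Kaimanovich \& V. Nekrashevych.} On amenability of
automata groups. {\em Duke Math. J.} {\bf 154} (2010), 575--598.

\bibitem{conrad} {\sc P. Conrad.} Right-ordered groups. {\em Michigan Math. J.} {\bf 6}
(1959), 267--275.

\bibitem{dd} {\sc T. Dubrovina \& N. Dubrovin.} On braid groups. {\em Sb. Math.} {\bf 192}
(2001), 693--703.

\bibitem{erschler} {\sc A. Erschler.} On isoperimetric profiles of finitely generated
groups. {\em Geom. Dedicata} {\bf 100} (2003), 157--171.

\bibitem{erschler2} {\sc A. Erschler.} Piecewise automatic groups. {\em Duke Math. J.}
{\bf 134} (2006), 591--613.

\bibitem{gko} {\sc R. Grigorchuk, R. Kravchenko \& A. Olshanskii.} Constructions of
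torsion-free countable, amenable, weakly mixing groups. arXiv:1405.7605.

\bibitem{kl} {\sc S. Kim \& Y. Lodha.} A note on the proof of nonamenability of $F$.
arXiv:2610.18360.

\bibitem{km} {\sc V. Kopytov \& N. Medvedev.} {\em Right-ordered groups.} Plenum, New York
(1996).

\bibitem{mr} {\sc K. Mann \& C. Rivas.} Group orderings, dynamics, and rigidity.
{\em Ann. Inst. Fourier} {\bf 68} (2018), 1399--1445.

\bibitem{matsumoto} {\sc S. Matsumoto.} Dynamics of isolated orders. arXiv:1701.05987.

\bibitem{moore} {\sc J. T. Moore.} Fast growth in the F\o lner function for Thompson's
group $F$. {\em Groups Geom. Dyn.} {\bf 7} (2013), 633--651.

\bibitem{navas} {\sc A. Navas.} On the dynamics of (left) orderable groups. {\em Ann. Inst.
Fourier} {\bf 60} (2010), 1685--1740.

\bibitem{questions} {\sc A. Navas.} Group actions on 1-manifolds: a list of very concrete
open questions. arXiv:1712.06462.

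\bibitem{openai} {\sc OpenAI.} Thompson's group $F$ is nonamenable. Preprint (2026),
github.com/openai/math.

\bibitem{rivas} {\sc C. Rivas.} On spaces of Conradian group orderings. {\em J. Group
Theory} {\bf 13} (2010), 337--353.

\bibitem{rivas2} {\sc C. Rivas.} On groups with finitely many Conradian orderings.
arXiv:1004.4189.

\bibitem{rt} {\sc C. Rivas \& R. Tessera.} On the space of left-orderings of virtually
solvable groups. {\em Groups Geom. Dyn.} {\bf 10} (2016), 65--90.

\end{thebibliography}

\end{document}
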